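\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fq}{F^{\mathrm{quad}}}
\newcommand{\lo}{{\mathrm{lo}}}
\newcommand{\hi}{{\mathrm{hi}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}
\title{The null condition for quadratic Klein-Gordon systems in two space
dimensions with non-localized data}
\author{Claude}
\date{Autonomous unpublished manuscript}
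\maketitle

\begin{abstract}
We study quadratic quasilinear Klein-Gordon systems in two space dimensions
with scalar principal part, the largest mass being at most twice the smallest.
Under the null condition, we prove that small data in an unweighted Sobolev
space give global solutions, which scatter in the norm of the data.
The result covers the resonant case $m_2=2m_1$, and also every single
quasilinear Klein-Gordon equation, for which only almost global existence was
known for such data. We also show that the theorem becomes false if either the
null condition or the assumption on the principal part is dropped.

\medskip
\noindent{\bf Key Words:} Nonlinear Klein-Gordon systems; Null condition;
Mass resonance; Non-localized data.\\
{\bf Mathematics Subject Classification:} 35L70, 35B40, 35L15
\end{abstract}

\section{Introduction}

This paper deals with small solutions of the Cauchy problem
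\begin{align}
 &(\Box+m_j^2)u_j=F_j(u,\pa u,\pa^2u),
 \qquad (t,x)\in[0,\infty)\times\R^2,\quad 1\le j\le N, \label{eq}\\
 &u(0,x)=f(x),\qquad \pa_tu(0,x)=g(x). \label{data}
\end{align}
Here $u$ takes values in $\R^N$, the masses $m_j$ are positive,
$\Box=\pa_t^2-\Delta$, and $\pa=(\pa_0,\pa_1,\pa_2)=(\pa_t,\nabla)$.
The nonlinearity is always of the form
\begin{equation}\label{QL}
 F_j=\sum_{k=1}^N\sum_{a,b=0}^2\gamma^{jk}_{ab}(u,\pa u)\pa_a\pa_bu_k
 +\widetilde F_j(u,\pa u),\qquad
 \gamma^{jk}_{ab}=\gamma^{kj}_{ab}=\gamma^{jk}_{ba},\quad\gamma^{jk}_{00}=0,
\end{equation}
where $\gamma^{jk}_{ab}$ and $\widetilde F_j$ are real $C^\infty$ functions
vanishing at the origin to first and second order, respectively.

For data which decay rapidly in space, the problem is well understood.
Small solutions are global and asymptotically free for a single equation
(see \cite{ST}, \cite{OTT}), and for two equations with $m_1\le m_2\ne2m_1$
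(Sunagawa \cite{Su}, Tsutsumi \cite{Ts}). In the resonant case $m_2=2m_1$,
Delort-Fang-Xue \cite{DFX} introduced a null condition and proved global
existence for compactly supported data (see also \cite{KS}). Under that
condition, Katayama-Ozawa-Sunagawa \cite{KOS} treated data which are small in
$H^{s+1}\times H^s$ with the weight $\jb{x}^s$, $s\ge29$. They obtained global
existence, and convergence to a free solution in $H^{s-3}\times H^{s-4}$.

Less is known when the data are only assumed to have small size $\eps$ in
$H^{s+1}\times H^s$. Free solutions then have no rate of decay, and need not
belong to $L^2_tL^\infty_x$. Delort-Fang \cite{DF} proved almost global
existence for a class of semilinear equations. Schottdorf \cite{Sc} proved
global existence and scattering when $F$ is a quadratic polynomial in $u$ alone
and $\max m_j<2\min m_j$, which excludes both derivatives and mass resonance.
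For a single quasilinear equation, the best results we know are those of
Hou-Yin \cite{HY}: the lifespan is at least $\exp(c\eps^{-2})$, and the
solution is global if the data are also small with a weight $\jb x^\alpha$,
$\alpha>0$. The one-dimensional problem is treated in \cite{HIT}.

Related results exist for other dispersion relations.
Ikeda-Kishimoto-Okamoto \cite{IKO} studied a mass-resonant Schr\"odinger system
with null structure in unweighted spaces. Ifrim and Tataru conjectured that
cubic quasilinear dispersive flows in two dimensions have global solutions for
small non-localized data; see \cite{IT} for Schr\"odinger flows and \cite{IPT}
for gravity waves.

Our aim is to remove the weights from the theorems of \cite{KOS} and \cite{HY},
and to prove scattering without loss of derivatives. We do this for systems
whose principal part is scalar:
\begin{equation}\label{scalar}
 \gamma^{jk}_{ab}=\gamma_{ab}\,\delta_{jk}.
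\end{equation}
This class contains all single equations and all semilinear systems
$F=F(u,\pa u)$. Some restriction on the principal part is unavoidable. Indeed,
we give a system satisfying all the structural hypotheses of \cite{KOS} for
which our uniform bound fails.

\section{Main result}

We first state the null condition for $N$ components. Let $\fq_j$ be the
quadratic part of $F_j$, and $\fq_j[\cdot,\cdot]$ the associated symmetric
bilinear differential operator. With $X=(t,x)$ and the standard basis
$(\mathbf e_k)$ of $\R^N$, define polynomials $\Psi_j^{kl}$ by
$$
 \fq_j[\mathbf e_ke^{ip\cdot X},\mathbf e_le^{ip'\cdot X}]
 =\Psi_j^{kl}(p,p')\,e^{i(p+p')\cdot X},\qquad p,p'\in\R^3.
$$
Let $\HH=\{\omega\in\R^3:\omega_0^2-\omega_1^2-\omega_2^2=1\}$.

\begin{dfn}
The null condition holds if $\Psi_j^{kl}(p,p')=0$ whenever $p\in m_k\HH$,
$p'\in m_l\HH$ and $p+p'\in m_j\HH$.
\end{dfn}

The condition is void if $\max m_j<2\min m_j$. For $N=2$ and $m_2=2m_1$, it
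says that $\Psi_1^{12}(-m_1\omega,m_2\omega)$ and
$\Psi_2^{11}(m_1\omega,m_1\omega)$ vanish on $\HH$. These are the functions
$2\Phi_1$ and $4\Phi_2$ of \cite{KOS}, so we recover the condition used there.

We write $\|u[t]\|_s=\|u(t)\|_{H^{s+1}}+\|\pa_tu(t)\|_{H^s}$. A free solution
is a solution of \eqref{eq} with $F=0$, and $u^0$ denotes the free solution
with data $(f,g)$.

\begin{thm}\label{main}
Let $\max m_j\le2\min m_j$, and assume \eqref{QL}, \eqref{scalar} and the null
condition. For each integer $s\ge29$ there are $\eps_0,C>0$ with the following
property. If
$$
 \eps:=\|f\|_{H^{s+1}(\R^2)}+\|g\|_{H^s(\R^2)}\le\eps_0,
$$
then \eqref{eq}--\eqref{data} has a unique global solution
$u\in C([0,\infty);H^{s+1})\cap C^1([0,\infty);H^s)$, and
\begin{align}
 \sup_{t\ge0}\|u[t]\|_s&\le C\eps,\label{bound1}\\
 \sup_{t\ge0}\|(u-u^0)[t]\|_{s-4}&\le C\eps^2.\label{bound2}
\end{align}
Moreover, there is a free solution $u^+$ with data in $H^{s+1}\times H^s$ such
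that
$$
 \lim_{t\to\infty}\|(u-u^+)[t]\|_s=0.
$$
\end{thm}

Both structural assumptions are needed. We say that a bound \emph{fails} if
there are no $\eps_0,C>0$ such that all $H^\infty$ data with $\eps\le\eps_0$
give global solutions satisfying it.

\begin{thm}\label{sharp}
Let $s\ge5$ be an integer.
\begin{itemize}
\item[\rm(a)] For any positive masses and any $F$ of the form \eqref{QL} which
violates the null condition, \eqref{bound2} fails.
\item[\rm(b)] For $N=2$ and $(m_1,m_2)=(1,2)$, there is an $F$ of the form
\eqref{QL} which satisfies the null condition and for which \eqref{bound1}
fails.
\end{itemize}
\end{thm}

\begin{rmk}
For $N=1$, Theorem \ref{main} applies to every $F$ of the form \eqref{QL}.
A resonant quasilinear example, with $m_2=2m_1$, is
\begin{align*}
 F_1&=u_1\pa_1^2u_1+\pa_tu_1\pa_1u_2-\pa_1u_1\pa_tu_2,\\
 F_2&=u_1\pa_1^2u_2+(\pa_tu_1)^2-|\nabla u_1|^2+m_1^2u_1^2.
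\end{align*}
We keep the range $s\ge29$ of \cite{KOS} and have not tried to lower it; the
results of \cite{Sc} and \cite{HY} need fewer derivatives. For systems
violating \eqref{scalar}, we do not improve the weighted result of \cite{KOS}.
\end{rmk}

Section 3 introduces the function spaces. Section 4 contains a trilinear
estimate, which is the only place where the proof of Theorem \ref{main} uses the
null condition. That estimate loses derivatives, so interactions of a low and a
high frequency are treated separately, by a normal form, in Section 5.
Theorems \ref{main} and \ref{sharp} are proved in Sections 6 and 7.
We write $\jb y=(1+|y|^2)^{1/2}$. The positive constants $C$, $c$ and those
implied by $\lesssim$ may change from line to line. In Sections 3--6 they never
depend on the time interval or on frequency parameters.

\section{Notations and preliminaries}

The letters $\lambda,\mu$ denote numbers in $\{1,2,4,\dots\}$. Let
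$1=\sum P_\lambda$ be a radial Littlewood-Paley decomposition, the symbol of
$P_\lambda$ being supported in $\lambda/2\le|\xi|\le2\lambda$ (in $|\xi|\le2$
if $\lambda=1$). We write $L^qL^p=L^q_tL^p_x$ and $L^p=L^p_{t,x}$. The bilinear
Fourier multiplier with symbol $q(\xi,\eta)$ is denoted by $T_q$, so that
$T_1(\phi,\psi)=\phi\psi$.

For an index $A=(k,\pm)$, put
$$
 m_A=\pm m_k,\quad \Lambda_A(\xi)=m_A\jb{\xi/m_A},\quad
 p_A(\xi)=(\Lambda_A(\xi),\xi),\quad w_A=\pa_tu_k+i\Lambda_A(D)u_k.
$$
Then $(\pa_t-i\Lambda_A)w_A=F_k$ and, with $B=(l,\pm)$,
\begin{equation}\label{symbol}
 \fq_j=\sum_{A,B}T_{q^j_{AB}}(w_A,w_B),\qquad
 q^j_{AB}(\xi,\eta)=-\frac{\Psi_j^{kl}(p_A(\xi),p_B(\eta))}
 {4\Lambda_A(\xi)\Lambda_B(\eta)}.
\end{equation}
Each $q^j_{AB}$ is a finite sum of products $\alpha(\xi)\beta(\eta)$ of symbols
of order at most one. We call $e^{it\Lambda_A}f$ a free wave.

A $U^p_A$ atom is a finite sum $\sum_n1_{I_n}(t)e^{it\Lambda_A}f_n$, where
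$I_n=[t_n,t_{n+1})$, $-\infty<t_1<t_2<\dots\le\infty$ and
$\sum\|f_n\|_{L^2_x}^p=1$. The corresponding atomic space is $U^p_A$. The space
$V^2_A$ consists of those $v$ for which $e^{-it\Lambda_A}v(t)$ is right
continuous, vanishes at $-\infty$, and has finite quadratic variation in
$L^2_x$. Bounded Fourier multipliers in $x$ act boundedly on these spaces.
To measure a function on $[0,T]$ in $U^2_A$, we extend it by zero for $t<0$ and
as a free wave for $t>T$. We use the following facts from
\cite[Section 2]{HHK}.

\begin{lem}\label{UV}
\begin{itemize}
\item[\rm(i)] $U^2_A\subset V^2_A\subset U^p_A\subset L^\infty L^2$ for
$2<p<\infty$.
\item[\rm(ii)] A linear functional with norms at most $C_2$ on $U^2_A$ and $C_4$
on $U^4_A$ has norm $\lesssim(C_2C_4)^{1/2}$ on $V^2_A$.
\item[\rm(iii)] If $(\pa_t-i\Lambda_A)w=h\in L^1([0,T];L^2_x)$ and $w(0)=0$, then
$$
 \|w\|_{U^2_A}\lesssim\sup_{\|v\|_{V^2_A}\le1}
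 \Bigl|\int_0^T\!\!\int h\bar v\,dxdt\Bigr|\lesssim\|h\|_{L^1L^2}.
$$
\end{itemize}
\end{lem}

Fix a Schwartz function $k$ on $\R$ with integral one and
$\operatorname{supp}\hat k\subset[-1,1]$. Given a modulation threshold
$\vartheta>0$, set
$$
 v^<(t)=\int\vartheta k(\vartheta h)e^{ih\Lambda_A}v(t-h)\,dh,\qquad v^>=v-v^<.
$$
These operations are bounded on $U^p_A$ and $V^2_A$. The definition of $V^2_A$
gives $\|v-e^{ih\Lambda_A}v(\cdot-h)\|_{L^2}\lesssim|h|^{1/2}\|v\|_{V^2_A}$,
and hence
\begin{equation}\label{mod}
 \|v^>\|_{L^2}+\vartheta^{-1}\|(\pa_t-i\Lambda_A)v^<\|_{L^2}
 \lesssim\vartheta^{-1/2}\|v\|_{V^2_A}.
\end{equation}

For frequencies $|\xi|\lesssim\lambda$, the Strichartz estimate (see e.g.\
\cite{KSV}) states that
$\|e^{it\Lambda_A}f\|_{L^qL^p}\lesssim\lambda^{2/q}\|f\|_{L^2_x}$ if
$1/q+1/p=1/2$ and $q>2$. Let $\{Q\}$ be sets with bounded overlap, and let $P_Q$
be any Fourier multiplier whose symbol is bounded by $1_Q$. Applying the
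Strichartz estimate to atoms, we get
\begin{equation}\label{str}
 \|v\|_{L^3L^6}\lesssim\lambda^{2/3}\|v\|_{U^3_A},\qquad
 \Bigl(\sum_Q\|P_Qv\|_{L^4}^p\Bigr)^{1/p}\lesssim\lambda^{1/2}\|v\|_{U^p_A}
 \quad(p=2,4)
\end{equation}
for $v$ with frequencies $|\xi|\lesssim\lambda$.

The highest derivatives will be measured in another norm. On $[0,T]\times\R^2$,
put
$$
 \|\psi\|_S=\|\psi\|_{L^\infty L^2}+\sup_{\mu,z}\mu^{-6}\|z\psi\|_{L^2},
$$
where $z$ runs over the free waves, of any index, with $\|z(0)\|_{L^2_x}=1$ and
frequencies $|\xi|\le2\mu$. Taking suprema over
$\|\psi\|_S,\|\psi'\|_S\le1$, we also set
\begin{gather*}
 \|\phi\|_M=\|\phi\|_{L^\infty}+\sup\|\phi\psi\|_{L^2},\qquad
 \|\phi\|_{M_2}=\sup\|\phi\psi\psi'\|_{L^1},\\
 \|h\|_{S'}=\sup\|h\psi\|_{L^1}.
\end{gather*}
These four norms are monotone in the modulus of the function, and invariant
under spatial translations and rotations. In particular, convolution with an
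$L^1_x$ kernel is bounded in each of them. H\"older's inequality gives
\begin{equation}\label{prod}
 M\cdot S\subset L^2,\quad M\cdot L^2\subset S',\quad M\cdot M\subset M_2,\quad
 M_2\cdot S\subset S',\quad L^1L^2\subset S'.
\end{equation}
By the Strichartz estimate for $z$, we have
$\|\psi\|_S\lesssim\|\psi\|_{L^\infty L^2}+\|\psi\|_{L^4}$. Finally, if $v$ has
frequencies $|\xi|\lesssim\lambda$, then
\begin{equation}\label{MS}
 \|v\|_S\lesssim\lambda^{1/2}\|v\|_{V^2_A},\qquad
 \|v\|_M\lesssim\lambda^6\|v\|_{U^2_A}.
\end{equation}
The second inequality is immediate for atoms.

\section{A trilinear estimate under the null condition}

\begin{prp}\label{tri}
Assume $\max m_j\le2\min m_j$ and the null condition. Let $A_3=(j,\pm)$ and
$q=q^j_{A_1A_2}$. If $v_1,v_2,v_3$ have frequencies $|\xi|\lesssim\lambda$, then
$$
 \Bigl|\int_0^T\!\!\int T_q(v_1,v_2)v_3\,dxdt\Bigr|
 \lesssim\lambda^4\|v_1\|_{U^2_{A_1}}\|v_2\|_{U^2_{A_2}}\|v_3\|_{V^2_{A_3}}.
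$$
\end{prp}

Without resonance, this follows from the modulation argument of \cite{Sc}.
With resonance, that argument gives the same bound at every dyadic distance $r$
from the resonant set, and the difficulty is to sum in $r$ (compare
\cite{IKO}). We do so by means of a refinement of the $L^4$ estimate in the
spirit of \cite{MVV}.

In this section all frequencies are $O(\lambda)$. The frequency of a function
with index $A$ is described by the normalized variable $a=\xi/m_A$. We identify
$a$ with the point $(\jb a,a)$ of the hyperbolic plane. For
$\Omega\subset\R^2$, let $\theta_\Omega(a,b)\in[0,1]$ be the proportion of the
hyperbolic circle with diameter $[a,b]$ which lies in $\Omega$.

\begin{lem}\label{circle}
Let $\Omega\subset\{|a|\lesssim\lambda\}$. If $\hat f$ is supported in $\Omega$,
then
\begin{equation}\label{L4}
 \|e^{it\Lambda_A}f\|_{L^4}^4\lesssim
 \lambda^2\iint|\hat f(a)|^2|\hat f(b)|^2\theta_\Omega(a,b)\,dadb.
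\end{equation}
Moreover, for $|b|\lesssim\lambda$ and $\ell>0$,
\begin{equation}\label{inc}
 \int_{a\in\Omega,\ |a-b|\ge\ell}\theta_\Omega(a,b)\,da
 \lesssim\lambda^C|\Omega|\bigl(|\Omega|/\ell^2\bigr)^{1/12}.
\end{equation}
\end{lem}

\begin{proof}
Up to scaling, the space-time Fourier transform of $(e^{it\Lambda_A}f)^2$ at
$P\in\R^3$ is the integral of $\hat f(a)\hat f(b)$ against
$$
 d\nu_P=\delta\bigl(P-(\jb a,a)-(\jb b,b)\bigr)\,dadb.
$$
The measure $d\nu_P/(\jb a\jb b)$ is Lorentz covariant. For $P=(2e,0)$ with
$e>1$, it is the uniform measure of mass $\pi/e$ on the antipodal pairs of a
circle. Thus $\nu_P(\{a\in\Omega\})\lesssim\lambda^2\theta_\Omega(a,b)$ for any
$(a,b)$ in the support of $\nu_P$. The Cauchy-Schwarz inequality and Plancherel's
theorem give \eqref{L4}.

For \eqref{inc}, move $b$ to the origin by a Lorentz transformation and pass to
the Poincar\'e disc. In the region concerned, this changes lengths and areas by
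factors between $c\lambda^{-C}$ and $C\lambda^C$. The circle becomes the
Euclidean circle with diameter $[0,z]$, parametrized by
$z_\theta=ze^{i\theta}\cos\theta$, $|\theta|<\pi/2$. So it suffices to prove, for
$\Omega\subset\mathbb C$ with $|\Omega|\le\ell^2$, that
$$
 I:=\int_{z\in\Omega,\ |z|\ge\ell}\int1_\Omega(z_\theta)\,d\theta dz
 \lesssim|\Omega|(|\Omega|/\ell^2)^{1/12};
$$
the case $|\Omega|>\ell^2$ is trivial. Let $0<\beta\le1$. We discard the angles
with $\cos\theta<\beta$, apply the Cauchy-Schwarz inequality in $z$, and discard
the pairs of angles with $|\theta-\theta'|<\beta$. This gives
$I\lesssim\beta^{1/2}|\Omega|+|\Omega|^{1/2}|Z|^{1/2}$, where
$$
 Z=\{(z,\theta,\theta'):|z|\ge\ell,\ \
 \cos\theta,\cos\theta',|\theta-\theta'|\ge\beta,\ \
 z_\theta,z_{\theta'}\in\Omega\}.
$$
The map $(z,\theta,\theta')\mapsto(z_\theta,z_{\theta'})$ is injective on $Z$.
Indeed, $z_{\theta'}/z_\theta$ has argument $d=\theta'-\theta\neq0$ and modulus
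$\cos d-\tan\theta\sin d$, which determine $\theta$ and $\theta'$. Its Jacobian
is
$$
 \cos^2\theta\,|z_{\theta'}|^2|\tan\theta-\tan\theta'|\ge\beta^5\ell^2.
$$
Hence $|Z|\le\beta^{-5}\ell^{-2}|\Omega|^2$, and we take
$\beta=(|\Omega|/\ell^2)^{1/6}$.
\end{proof}

The envelope of a step function $v=\sum1_{I_n}e^{it\Lambda_A}f_n$ is
$\ff=(\sum|\hat f_n|^2)^{1/2}$. We call $v$ a \emph{$\rho$-block} if
$\ff\le\rho^{-1}1_\Omega$ for a set $\Omega$ with $|\Omega|\le4\rho^2$. Blocks
are bounded in $U^2_A$.

\begin{lem}\label{gain}
Let $(Q,Q')$ run over a family of pairs of sets of diameter $O(r)$ with
$\operatorname{dist}(Q,Q')\ge r$. Suppose that both the sets $Q$ and the sets
$Q'$ have bounded overlap, counting repetitions. Let $v$ be a $\rho$-block and
$\|v'\|_{U^2_{A'}}\le1$. Then
\begin{align}
 \Bigl(\sum\|P_Qv\,P_{Q'}v'\|_{L^2}^2\Bigr)^{1/2}
 &\lesssim\lambda^C\min(\rho/r,r/\rho)^c,\label{gain1}\\
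 \Bigl(\sum\|1_{\Omega'}(D)(P_Qv\,P_{Q'}v')\|_{L^2}^2\Bigr)^{1/2}
 &\lesssim\lambda^C|\Omega'|^{1/2}/\rho\qquad(\Omega'\subset\R^2).\label{gain2}
\end{align}
\end{lem}

\begin{proof}
We may assume that $v'$ is an atom. First let $z,z'$ be free waves with data
$f,f'$, whose normalized frequency supports are at distance at least $r$.
Suppose that the support of $\hat f$ has diameter $O(\ell)$. The gradient of
$\xi\mapsto\Lambda_A(\xi)+\Lambda_{A'}(\zeta-\xi)$ is $a/\jb a-a'/\jb{a'}$, which
has modulus $\gtrsim\lambda^{-3}r$. Each nonzero level set lies on a conic, as
one sees by squaring twice, and so has length $O(\ell)$ in a disc of radius
$O(\ell)$. Plancherel's theorem in $t$, the coarea formula and the Cauchy-Schwarz
inequality now yield
\begin{equation}\label{bil}
 \int|\widehat{zz'}(t,\zeta)|^2dt\lesssim
 \lambda^3\frac{\ell}{r}\int|\hat f(\xi)\hat f'(\zeta-\xi)|^2d\xi .
\end{equation}
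Apply this with $\ell=r$ to all pairs of steps, integrate over
$\zeta\in\Omega'$, and use $\ff\le1/\rho$. This proves \eqref{gain2}.

If $\rho\ge r$, then
$\sum\|P_Qv\|_{L^4}^4\lesssim\lambda^2\sum(\int_Q\ff^2)^2
\lesssim\lambda^2(r/\rho)^2$, and \eqref{gain1} follows from H\"older's
inequality and \eqref{str}.

If $\rho<r$, put $\ell=(\rho r)^{1/2}$ and $\beta=(\rho/r)^{1/8}$. Tile the plane
by squares of side $\ell$, and call a square heavy if the integral of $\ff^2$
over it exceeds $\beta$. There are $O(1/\beta)$ heavy squares. By \eqref{bil},
their contribution to \eqref{gain1} is
$\lesssim\lambda^{3/2}\beta^{-1}(\ell/r)^{1/2}=\lambda^{3/2}\beta$.
Let $\tilde v$ be the remaining part of $v$. We apply \eqref{L4} to each step of
each $P_Q\tilde v$, and separate the regions $|a-b|<\ell$ and $|a-b|\ge\ell$.
Using the absence of heavy squares in the first region and \eqref{inc} in the
second, we find
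$$
 \sum\|P_Q\tilde v\|_{L^4}^4\lesssim\lambda^C\bigl(\beta+(\rho/\ell)^{1/6}\bigr).
$$
H\"older's inequality and \eqref{str} again give \eqref{gain1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tri}]
Multiply the $v_i$ by $1_{[0,T)}$ and integrate over $\R^{1+2}$. For
$\xi_1+\xi_2+\xi_3=0$, put $a_i=\xi_i/m_{A_i}$,
$\Lambda_i=\Lambda_{A_i}(\xi_i)$ and $\Phi=\Lambda_1+\Lambda_2+\Lambda_3$.
If the three signs agree, then $|\Phi|\gtrsim1$. Otherwise let $i,i'$ be the
indices with the same sign, and $i''$ the third one. We have
\begin{gather*}
 (\Lambda_i+\Lambda_{i'})^2-\Lambda_{i''}^2
 =(m_{A_i}+m_{A_{i'}})^2-m_{A_{i''}}^2+2m_{A_i}m_{A_{i'}}\Gamma,\\
 \Gamma=\jb{a_i}\jb{a_{i'}}-a_i\cdot a_{i'}-1
 \ge\frac{|a_i-a_{i'}|^2}{2\max(\jb{a_i},\jb{a_{i'}})^2}.
\end{gather*}
The assumption on the masses therefore leaves two cases.

{\it Case 1: $\sum m_{A_i}\ne0$.} Then $|\Phi|\gtrsim1/\lambda$. Take
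$\vartheta=c/\lambda$ and write
\begin{equation}\label{split}
 v_1v_2v_3=v_1v_2v_3^>+v_1^>v_2v_3^<+v_1^<v_2^>v_3^<+v_1^<v_2^<v_3^<.
\end{equation}
The last term contributes nothing, because $3\vartheta<|\Phi|$. In each of the
others we use \eqref{mod} for one factor and the $L^4$ estimate for the other
two. The resulting constant is $\lambda^2\lambda^{1/2}\lambda\le\lambda^4$.

{\it Case 2: $\sum m_{A_i}=0$.} Then $m_{A_i}=m_{A_{i'}}=-m_{A_{i''}}/2$, so
$a_{i''}$ is the midpoint of $a_i$ and $a_{i'}$. Thus
$|\Phi|\gtrsim\lambda^{-3}|a_1-a_2|^2$. By the null condition, $q=0$ when
$a_1=a_2$.

Take a Whitney decomposition of $\{a_1\ne a_2\}$ into products $Q_1\times Q_2$ of
dyadic squares of side $r\in2^{\mathbb Z}$, with
$100r\le\operatorname{dist}(Q_1,Q_2)\le1000r$. Let $Q_3$ be the corresponding
set of values of $a_3$. For fixed $r$, any two of these three families satisfy
the hypotheses of Lemma \ref{gain}. Write $q=\sum\alpha_n(a_1)\beta_n(a_2)$, and
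let $a_*$ be the center of $Q_1$. Since $q$ vanishes on the diagonal,
$$
 q=\sum_n\bigl(\alpha_n(a_1)-\alpha_n(a_*)\bigr)\beta_n(a_2)
 +\sum_n\alpha_n(a_*)\bigl(\beta_n(a_2)-\beta_n(a_*)\bigr).
$$
Hence the contribution $I_r$ of the scale $r$ is a sum of $O(1)$ terms
$$
 C\lambda r\sum_{(Q_1,Q_2)}\iint P_{Q_1}v_1\,P_{Q_2}v_2\,P_{Q_3}v_3\,dxdt.
$$
Use \eqref{split} with $\vartheta=c\lambda^{-3}r^2$. The last term again drops
out. H\"older's inequality with exponents $(2,4,4)$, in both the sum and the
integral, gives
\begin{equation}\label{basic}
 |I_r|\lesssim\lambda^{7/2}\|v_1\|_{U^2_{A_1}}\|v_2\|_{U^2_{A_2}}
 \|v_3\|_{V^2_{A_3}}.
\end{equation}
For the second and third terms of \eqref{split}, the last norm can be replaced by
that of $U^4_{A_3}$.

Now let $v_i$ be a $\rho_i$-block and $\delta_i=\min(\rho_i/r,r/\rho_i)$ for
$i=1,2$. We claim that
\begin{equation}\label{claim}
 |I_r|\lesssim\lambda^C(\delta_1\delta_2)^c\|v_3\|_{V^2_{A_3}}.
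\end{equation}
For the first term of \eqref{split}, this follows from \eqref{mod} and from
\eqref{gain1}, applied with each of $v_1,v_2$ as the block. For the second term,
suppose first that $\|v_3\|_{U^2_{A_3}}\le1$, and put $v_1^>$ in $L^2$. We have
three bounds:
\begin{itemize}
\item $\lambda^C\delta_2^c$, by \eqref{gain1};
\item $\lambda^C\rho_1/\rho_2$, by \eqref{gain2}, since the frequencies of
$v_1^>$ lie in a fixed set of measure $O(\rho_1^2)$;
\item $\lambda^Cr/\rho_1$, since $\|P_{Q_1}v_1\|_{U^2_{A_1}}\lesssim r/\rho_1$,
while $\sum\|P_{Q_2}v_2\|_{L^4}\|P_{Q_3}v_3^<\|_{L^4}\lesssim\lambda$ by
\eqref{str}.
\end{itemize}
Because $\min(\rho_1/\rho_2,r/\rho_1)\le\delta_1/\delta_2$, a weighted geometric
mean of these bounds is $\lesssim\lambda^C(\delta_1\delta_2)^c$.
Lemma \ref{UV}(ii) extends this to $v_3\in V^2_{A_3}$, with a smaller $c$.
The third term is treated in the same way, as $v_1^<$ is an integrable
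superposition of $\rho_1$-blocks. This proves \eqref{claim}. Taking a geometric
mean with \eqref{basic}, we may replace $\lambda^C$ by $\lambda^4$ in
\eqref{claim}.

It remains to decompose an atom $v$ into blocks, as in \cite[Section 5]{KT}.
Let $\ff^*$ be the decreasing rearrangement of its envelope. Partition
$\{\ff>0\}$ into sets $\Omega_\rho$, $\rho\in2^{\mathbb Z}$, such that
$|\Omega_\rho|\le3\rho^2$ and $\ff\le\ff^*(\rho^2)$ on $\Omega_\rho$. Then
$v=\sum c_\rho v^\rho$, where $v^\rho$ is a $\rho$-block,
$c_\rho=\rho\ff^*(\rho^2)$ and $\sum c_\rho^2\lesssim1$. If $v_1,v_2$ are atoms
with coefficients $c_\rho,c'_\rho$, then
$$
 \sum_r|I_r|\lesssim\lambda^4\|v_3\|_{V^2_{A_3}}
 \sum_r\Bigl(\sum_{\rho_1}c_{\rho_1}\delta_1^c\Bigr)
 \Bigl(\sum_{\rho_2}c'_{\rho_2}\delta_2^c\Bigr)
 \lesssim\lambda^4\|v_3\|_{V^2_{A_3}}
$$
by the inequalities of Cauchy-Schwarz and Young.
\end{proof}

\section{Normal form transformation for low-high interactions}

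In this section and the next, we assume the hypotheses of Theorem \ref{main}.
Let $u$ be an $H^\infty$ solution on $[0,T]$, and suppose that
$$
 E=E(T)=\sum_A\Bigl(\sum_\lambda\lambda^{2s}\|P_\lambda w_A\|_S^2\Bigr)^{1/2}
 +\sum_A\sup_\lambda\lambda^{s-3}\|P_\lambda w_A\|_{U^2_A}
$$
is at most a small fixed constant $E_*$.

Put $\bu=(u,\pa u)$ and $J=(u,\pa u,\nabla\pa u)$. Then $F=F(J)$, and by
\eqref{eq}, $\pa_tJ$ is a smooth function of $(J,\nabla J)$ vanishing at the
origin. Let $\mathcal X=L^\infty\cap L^\infty L^2\cap L^3L^6$, which is contained
in $L^4$. Summing \eqref{str}, \eqref{MS} and Bernstein's inequality over dyadic
frequencies, we get for $i=0,1$
\begin{align}
 \|\pa_t^i\nabla^\alpha J\|_{\mathcal X}&\lesssim E
 \qquad(|\alpha|\le s-7),\label{X}\\
 \|\pa_t^i\nabla^\alpha J\|_M+\|\Lambda_A^i\nabla^\alpha w_A\|_M&\lesssim E
 \qquad(|\alpha|\le16).\label{M}
\end{align}

Fix $\lambda\ge\lambda_0$, with $\lambda_0$ a large constant. We write
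$$
 \phi^\lo=\sum_{\mu\le\lambda^{1/2}}P_\mu\phi,\qquad\phi^\hi=\phi-\phi^\lo,\qquad
 \Pi_n=\sum_{8^{-n}\lambda\le\mu\le8^n\lambda}P_\mu,
$$
so that $\Pi_0=P_\lambda$. We also set
\begin{equation}\label{kappa}
 \kappa=\kappa_\lambda
 =\sum_A\sum_{8^{-3}\lambda\le\mu\le8^3\lambda}\|P_\mu w_A\|_S+\lambda^{-s-1}E,
 \qquad\text{so that}\quad\sum_\lambda\lambda^{2s}\kappa_\lambda^2\lesssim E^2.
\end{equation}
Let $G_{ab}=\gamma_{ab}(\bu^\lo)$ and
$$
 G\pa^2=\sum_{a,b}G_{ab}\pa_a\pa_b,\qquad L_j=\Box+m_j^2-G\pa^2.
$$
Note that $G\pa^2$ contains at most one time derivative. By \eqref{scalar}, the
linearization of $F_j$ at $u^\lo$ has the form
$\phi\mapsto G\pa^2\phi_j+H_j\cdot(\phi,\pa\phi)$, where $H_j$ is a smooth
function of $J^\lo$ vanishing at the origin. Split $G=G'+G''$ and $H=H'+H''$,
where $G'$ and $H'$ are the parts linear in $J^\lo$. By \eqref{M} and
\eqref{prod},
\begin{equation}\label{coef}
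 \|\pa^\alpha(G,H)\|_M\lesssim E,\qquad\|\pa^\alpha(G'',H'')\|_{M_2}\lesssim E^2
 \qquad(|\alpha|\le2,\ \alpha_0\le1).
\end{equation}

\begin{lem}\label{para}
For $n=0,1,2$ we have
$$
 \Pi_nF_j=\Pi_n\bigl(G\pa^2\Pi_{n+1}u_j+H_j\cdot\Pi_{n+1}\bu\bigr)
 +\Pi_n\fq_j(J^\hi)+R_{j,n},
$$
where, for $|\alpha|\le1$,
$$
 \|\pa^\alpha\Pi_n\fq_j(J^\hi)\|_{L^2\cap L^\infty L^2}
 +\|\pa^\alpha R_{j,n}\|_{L^1L^2\cap L^\infty L^2}
 \lesssim\lambda^{|\alpha|-s-4}E^2.
$$
\end{lem}

\begin{proof}
Products of two elements of $\mathcal X$ lie in $L^2\cap L^\infty L^2$, and
products of three lie in $L^1L^2\cap L^\infty L^2$. By Taylor's formula,
\begin{align*}
 F(J)={}&F(J^\lo)+dF(J^\lo)J^\hi+\fq(J^\hi)\\
 &+\int_0^1(1-\theta)\bigl(d^2F(J^\lo+\theta J^\hi)-d^2F(0)\bigr)
 [J^\hi,J^\hi]\,d\theta.
\end{align*}
Apply $k=s-7$ spatial derivatives, and at most one time derivative, to the last
two terms. By \eqref{X},
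$\|\pa_t^i\nabla^\alpha J^\hi\|_{\mathcal X}\lesssim\lambda^{(|\alpha|-k)/2}E$ for
$|\alpha|\le k$. So the two factors $J^\hi$ together gain $\lambda^{-k/2}$.
After applying $\Pi_n$, the total gain is $\lambda^{-3k/2}\le\lambda^{-s-4}$,
since $s\ge29$. The integral term contains a third factor in $\mathcal X$, as
required.

It remains to bound $\Pi_nF(J^\lo)$ and
$\Pi_n(dF(J^\lo)(1-\Pi_{n+1})J^\hi)$. Only frequencies $\gtrsim\lambda$ of
$F(J^\lo)$ and $dF(J^\lo)$ contribute to these terms. Hence their quadratic parts
vanish. In the remaining parts, which are at least cubic, each spatial derivative
of $J^\lo$ costs at most $\lambda^{1/2}$. They are therefore
$O(\lambda^{-n'}E^3)$ for every $n'$, and so are their time derivatives.
\end{proof}

\begin{dfn}
A function $\psi$ is an \emph{$l$-wave of size $\kappa'$} if its frequencies lie
in $\lambda/16\le|\xi|\le16\lambda$ and
$$
 \|\pa_t^i\psi\|_S\lesssim\lambda^{i-1}\kappa'\quad(i\le2),\qquad
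 \|\pa^\alpha L_l\psi\|_{L^2}\lesssim\lambda^{|\alpha|}\kappa'\quad(|\alpha|\le1).
$$
\end{dfn}

If $K$ is spatial convolution with a kernel $k$, then
\begin{equation}\label{comm}
 |[K,G]\phi|(x)\le\int\!\!\int_0^1|y||k(y)|\,|\nabla G(x-\theta y)|\,
 |\phi(x-y)|\,d\theta dy.
\end{equation}
The same holds with $\pa G$ in place of $G$. By \eqref{coef} and \eqref{prod},
$K$ therefore maps an $l$-wave of size $\kappa'$ to an $l$-wave of size
$\kappa'\int(1+\lambda|y|)|k|\,dy$.

\begin{lem}\label{waves}
The function $\Pi_1u_l$ is an $l$-wave of size $\kappa$. Let $y_j$ solve
$(\Box+m_j^2)y_j=P_\lambda\fq_j(J^\hi)$ with zero data. Then $\lambda y_j$ is a
$j$-wave of size $\kappa$, and
\begin{equation}\label{y}
 \|(\pa_t+i\Lambda_A)y_j\|_{U^2_A}\lesssim\lambda^{-s-4}E^2,\qquad A=(j,\pm).
\end{equation}
\end{lem}

\begin{proof}
By definition, $\|\pa_t^i\Pi_3u\|_S\lesssim\lambda^{i-1}\kappa$ for $i=0,1$.
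By Bernstein's inequality, the last two terms in Lemma \ref{para} are
$O(\lambda^{-s-3}E^2)$ in $L^4\cap L^\infty L^2\subset S$. Thus the equation and
the case $n=2$ give $\|\pa_t^2\Pi_2u\|_S\lesssim\lambda\kappa$. The case $n=1$
gives
$$
 L_l\Pi_1u_l=[\Pi_1,G]\pa^2\Pi_2u_l+\Pi_1(H_l\cdot\Pi_2\bu)
 +\Pi_1\fq_l(J^\hi)+R_{l,1}.
$$
The required $L^2$ bounds follow from \eqref{comm} and \eqref{coef}.

By Lemma \ref{UV}(iii), \eqref{symbol} and Proposition \ref{tri}, the left side
of \eqref{y} is
$$
 \lesssim E^2\sum_{\lambda_1\gtrsim\lambda,\ \lambda_2>\lambda^{1/2}}
 \lambda_1^4(\lambda_1\lambda_2)^{3-s}
 \lesssim\lambda^{4-3(s-3)/2}E^2\le\lambda^{-s-4}E^2.
$$
By \eqref{MS} and the equation for $y_j$, we get
$\|\pa_t^iy_j\|_S\lesssim\lambda^{i-s-9/2}E^2$ for $i\le2$. Since
$L_jy_j=P_\lambda\fq_j(J^\hi)-G\pa^2y_j$, it follows that
$\|\pa^\alpha L_jy_j\|_{L^2}\lesssim\lambda^{|\alpha|-s-5/2}E^2$ for
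$|\alpha|\le1$. This suffices, because $\kappa\ge\lambda^{-s-1}E$.
\end{proof}

If $q(\xi,\eta)=\int e^{-i(y\cdot\xi+y'\cdot\eta)}d\mathcal K(y,y')$ for a finite
measure $\mathcal K$, then
$$
 T_q(\phi,\psi)(x)=\int\phi(x-y)\psi(x-y')\,d\mathcal K,
$$
and we put $\|q\|=\int(1+\lambda|y'|)\,d|\mathcal K|$. This norm is
submultiplicative, and $T_q$ obeys the product rules \eqref{prod} with constant
$\|q\|$. Symbols in $\xi$ of negative order have norm $O(1)$, and so do uniformly
smooth bump functions of $\eta/\lambda$. A \emph{low-high operator} is an
expression
$$
 \cQ\psi=\sum_A\Bigl(\lambda T_{q_0^A}(\jb D^2w_A^\lo,\psi)
 +T_{q_1^A}(\jb D^2w_A^\lo,\pa_t\psi)\Bigr),\qquad
 \|\cQ\|=\sum_{A,i}\|q_i^A\|.
$$
For instance, a component of $J^\lo$ times $\pa_a\psi$ has this form, with
$\|\cQ\|\lesssim1$, when $\psi$ has frequency comparable to $\lambda$.

The next proposition is a variable coefficient version of Shatah's normal form
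\cite{Sh}. It loses no derivative because $L_j$ and $L_l$ have the same principal
part. This is where \eqref{scalar} is essential.

\begin{prp}\label{NF}
Let $\psi$ be an $l$-wave of size $\kappa'$, and $\cQ$ a low-high operator. For
each $j$ there is a function $B$ such that
\begin{align}
 \|L_jB-\cQ\psi\|_{S'}&\lesssim\|\cQ\|E\kappa',\label{NF1}\\
 \|\pa^\alpha B\|_{L^2\cap L^\infty L^2}
 &\lesssim\|\cQ\|E\lambda^{|\alpha|-1}\kappa'
 \qquad(|\alpha|\le2,\ \alpha_0\le1).\label{NF2}
\end{align}
\end{prp}

\begin{proof}
We may assume that $\|\cQ\|=1$ and that only one index $A=(k,\pm)$ occurs. For
$\tau_\pm=\pm(m_l^2+|\eta|^2)^{1/2}$, put
\begin{align*}
 \Delta_\pm&=m_j^2+|\xi+\eta|^2-(\Lambda_A(\xi)+\tau_\pm)^2\\
 &=m_j^2-m_k^2-m_l^2-2(\Lambda_A(\xi)\tau_\pm-\xi\cdot\eta).
\end{align*}
For $\jb\xi\sim\mu\lesssim\lambda^{1/2}$ and $|\eta|\sim\lambda$, we have
$|\Delta_\pm|\gtrsim\lambda/\mu$. All derivatives of $\Delta_\pm/\lambda$ in the
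variables $(\xi/\mu,\eta/\lambda)$ are $O(\mu)$. So the derivatives of
$d_\pm=\jb\xi^{-10}\lambda/\Delta_\pm$ of order at most four in these variables
are $O(\mu^{-10}\mu^9)$. Since $\jb\cdot^{-3}\in L^2(\R^4)$, the corresponding
smooth dyadic piece of $d_\pm$ has norm $O(1/\mu)$. Hence $\|d_\pm\|\lesssim1$,
after a cutoff to the relevant frequencies.

Define $b_0,b_1$ by the two equations
$$
 b_0+i\lambda^{-1}\tau_\pm b_1=d_\pm\,(q_0+i\lambda^{-1}\tau_\pm q_1).
$$
Then $\|b_0\|+\|b_1\|\lesssim1$. We set
$$
 \phi=\jb D^{12}w_A^\lo,\qquad \mathcal T_n=\lambda^{-n}T_{b_n},\qquad
 B=\sum_{n=0}^1\mathcal T_n(\phi,\pa_t^n\psi).
$$
We have $\pa_t\phi=i\Lambda_A\phi+\mathcal F$ with
$\mathcal F=\jb D^{12}F_k^\lo$. By \eqref{M}, the functions $\Lambda_A\phi$ and
$\pa^\alpha\phi$ ($|\alpha|\le2$, $\alpha_0\le1$) are $O(E)$ in $M$. Likewise
$\mathcal F$, $\Lambda_A\mathcal F$ and $\pa_t\mathcal F$ are $O(E^2)$ in $M_2$;
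here we use that $\Lambda_A\jb D^{-2}$ has an integrable kernel. Now \eqref{NF2}
follows from \eqref{prod}.

Let $h=(\Box+m_l^2)\psi=L_l\psi+G\pa^2\psi$. The Leibniz rule and the choice of
$b_n$ give
\begin{align*}
 L_jB-\cQ\psi={}&\sum_n\Bigl(
 \mathcal T_n(i\Lambda_A\mathcal F+\pa_t\mathcal F,\pa_t^n\psi)
 +2\mathcal T_n(\mathcal F,\pa_t^{n+1}\psi)\Bigr)\\
 &+2\mathcal T_1(i\Lambda_A\phi,h)+\sum_n\mathcal T_n(\phi,\pa_t^nL_l\psi)\\
 &+\sum_n\Bigl(\mathcal T_n\bigl(\phi,\pa_t^n(G\pa^2\psi)\bigr)
 -G\pa^2\mathcal T_n(\phi,\pa_t^n\psi)\Bigr).
\end{align*}
The first line is $O(E^2\kappa')$ in $S'$, since $M_2\cdot S\subset S'$. The
second is $O(E\kappa')$, since $M\cdot L^2\subset S'$ and
$\|h\|_{L^2}\lesssim\lambda\kappa'$.

In the third line, a term in which a derivative falls on $G$ or $\phi$ has two
factors in $M$ and at most $n+1$ derivatives on $\psi$. It is thus
$O(E^2\kappa')$. The other terms combine to
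$$
 \lambda^{-n}\int\phi(x-y)\bigl(G(x-y')-G(x)\bigr)
 (\pa^2\pa_t^n\psi)(x-y')\,d\mathcal K_n,
$$
where $\mathcal K_n$ is the measure of $b_n$. Apply the mean value formula to $G$.
Since $\int|y'|\,d|\mathcal K_n|\lesssim1/\lambda$ and
$\|\pa^2\pa_t^n\psi\|_S\lesssim\lambda^{n+1}\kappa'$, this term is also
$O(E^2\kappa')$ in $S'$.
\end{proof}

We shall use $B$ inside energy identities, as in the modified energy method
\cite{HITW}. We allow weights $W$ for which there is a function $\sigma$ with
\begin{equation}\label{weight}
 |W|\lesssim1,\quad|\pa W|+\lambda^{-1}|\pa^2W|\lesssim\sigma\lesssim1,\quad
 \sigma(t,x+y)\lesssim\jb y^2\sigma(t,x).
\end{equation}

\begin{cor}\label{cubic}
Let $\psi$ and $\cQ$ be as above, and let $\tilde\psi$ be a $j$-wave of size
$\tilde\kappa$. Suppose that $a\in\{1,2\}$ and \eqref{weight} holds, or that
$a=0$, $W=1$ and $\sigma=0$. Then, for $t\le T$,
$$
 \Bigl|\int_0^t\!\!\int W\,\cQ\psi\,\pa_a\tilde\psi\Bigr|
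 \lesssim\|\cQ\|E\kappa'\bigl(\tilde\kappa+\|\sigma\pa\tilde\psi\|_{L^2}\bigr).
$$
\end{cor}

\begin{proof}
Put $Z=W\pa_a\tilde\psi$, so that
$\|Z\|_S+\lambda^{-1}\|\pa Z\|_S\lesssim\tilde\kappa$. By \eqref{NF1}, we may
replace $\cQ\psi$ by $L_jB$. We then integrate by parts. The boundary terms are
$O(\|\cQ\|E\kappa'\tilde\kappa)$ by \eqref{NF2}. The formal adjoint satisfies
\begin{align*}
 L_j^*Z={}&W\bigl(\pa_aL_j\tilde\psi+(\pa_aG)\pa^2\tilde\psi\bigr)
 -\sum_{b,c}\bigl(2\pa_bG_{bc}\,\pa_cZ+(\pa_b\pa_cG_{bc})Z\bigr)\\
 &+O\bigl(\sigma|\pa\pa_a\tilde\psi|+\lambda\sigma|\pa\tilde\psi|\bigr).
\end{align*}
For $a=1,2$, frequency localization and the last condition in \eqref{weight} give
$\|\sigma\pa\pa_a\tilde\psi\|_{L^2}\lesssim\lambda\|\sigma\pa\tilde\psi\|_{L^2}$.
In either case
$\|L_j^*Z\|_{L^2}\lesssim\lambda(\tilde\kappa+\|\sigma\pa\tilde\psi\|_{L^2})$.
It remains to use $\|B\|_{L^2}\lesssim\|\cQ\|E\kappa'/\lambda$.
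\end{proof}

\section{Proof of the main theorem}

Theorem \ref{main} will follow from an {\it a priori} estimate.

\begin{prp}\label{apriori}
If $E(T)\le E_*$, then
\begin{align}
 \|P_\lambda(w_A-e^{it\Lambda_A}w_A(0))\|_{U^2_A}
 &\le C_0\lambda^{3-s}E(T)^2,\label{low}\\
 E(T)&\le C_0\bigl(\eps+E(T)^{3/2}\bigr),\label{mainest}
\end{align}
with $C_0$ independent of $\eps$, $\lambda$ and $T$.
\end{prp}

\begin{proof}
{\it Step 1: the $U^2$ bound.} Let $A=(j,\pm)$. For $\lambda<\lambda_0$, we use
Proposition \ref{tri} for $\fq_j$, and estimate $F_j-\fq_j$ in $L^1L^2$ by
\eqref{X}. This gives \eqref{low}.

For $\lambda\ge\lambda_0$, Lemma \ref{para} and \eqref{coef} give
$$
 P_\lambda F_j=\sum_l\cQ_l(\lambda\Pi_1u_l)+P_\lambda\fq_j(J^\hi)+R,\qquad
 \|\cQ_l\|\lesssim1,\quad\|R\|_{S'}\lesssim\lambda E\kappa.
$$
The middle term is controlled by \eqref{y}. We test the other terms against
$\bar v$, where $\|v\|_{V^2_A}\le1$ and $v$ has frequencies $O(\lambda)$.
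By \eqref{MS}, $R$ contributes $O(\lambda^{3/2}E\kappa)$.

Split $v=v^<+v^>$ with $\vartheta=1$. Since
$\|\cQ_l(\lambda\Pi_1u_l)\|_{L^2}\lesssim\lambda E\kappa$, the part $v^>$
contributes $O(\lambda E\kappa)$. For $v^<$, Proposition \ref{NF} gives
$$
 \cQ_l(\lambda\Pi_1u_l)=(\pa_t-i\Lambda_A)(\pa_t+i\Lambda_A)B+R',\qquad
 \|R'\|_{S'}\lesssim\lambda^2E\kappa,
$$
where $-G\pa^2B$ is included in $R'$. Thus $R'$ contributes
$O(\lambda^{5/2}E\kappa)$. In the first term, we move $\pa_t-i\Lambda_A$ onto
$v^<$. By \eqref{mod} and \eqref{NF2} the result is $O(\lambda E\kappa)$,
boundary terms included. As $\kappa\lesssim\lambda^{-s}E$, Lemma \ref{UV}(iii)
proves \eqref{low}.

By \eqref{MS}, this also bounds $\|P_\lambda w_A\|_S$ by $C(\eps+E^2)$ for
$\lambda<\lambda_0$. Moreover, let $z$ be as in the definition of $S$, with
$\mu>c_1\lambda$, where $c_1$ is a small constant fixed in Step 3. Two $L^4$
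estimates give
\begin{equation}\label{largemu}
 \mu^{-6}\|zP_\lambda w_A\|_{L^2}\lesssim\lambda^{-5}\|P_\lambda w_A\|_{U^2_A}
 \lesssim\lambda^{-s-2}(\eps+E^2).
\end{equation}
From now on $\lambda\ge\lambda_0$.

\medskip
{\it Step 2: the energy.} Let $\chi$ be the symbol of $\Pi_1$ multiplied by a
smooth even angular cutoff of aperture comparable to $1/\mu$. For $\mu=1$ we
allow the cutoff to be identically one. The kernels $k$ of $\chi(D)$ and of
$K=\chi(D)P_\lambda$ satisfy $\int(\lambda|y|)^i|k|\,dy\lesssim\mu^i$ for
$i\le2$. By Lemma \ref{waves}, the real function
$$
 \psi=\chi(D)(P_\lambda u_j-y_j)
$$
is a $j$-wave of size $\mu\kappa$, and $\|\pa\psi\|_S\lesssim\kappa$.
By Lemma \ref{para},
$$
 L_j\psi=[K,G]\pa^2\Pi_1u_j+K(H_j\cdot\Pi_1\bu)+G\pa^2\chi(D)y_j+\chi(D)R_{j,0}.
$$
The last term and the terms containing $G''$ or $H''$ are $O(\mu E\kappa)$ in
$S'$, by \eqref{coef}, \eqref{comm} and Lemma \ref{waves}. For the commutator
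with $G'$, we write the symbol of $K$ as $K(\xi)$ and use
$$
 K(\xi+\eta)-K(\eta)=\xi\cdot\int_0^1\nabla K(\eta+\theta\xi)\,d\theta,\qquad
 \|\nabla K(\eta+\theta\xi)\|\lesssim\mu^2/\lambda.
$$
Also $\|K(\xi+\eta)\|+\|\chi(\eta)\|\lesssim\mu$. The functions $G'$, $\nabla G'$
and $H'$ are obtained from the $w_A^\lo$ by multipliers of order at most one.
Therefore
$$
 L_j\psi=\sum_l\cQ_l\Pi_1u_l+\cQ'(\lambda y_j)+R,\qquad
 \|\cQ_l\|+\|\cQ'\|\lesssim\mu^2,\quad\|R\|_{S'}\lesssim\mu E\kappa.
$$

Let $(h_{ab})=\operatorname{diag}(-1,1,1)+(G_{ab})$ and, summing over repeated
indices, put
$$
 \Theta_{ac}=-h_{ab}\pa_b\psi\,\pa_c\psi
 +\tfrac12\delta_{ac}\bigl(h_{bd}\pa_b\psi\,\pa_d\psi+m_j^2\psi^2\bigr).
$$
Then
$$
 \pa_a\Theta_{ac}=L_j\psi\,\pa_c\psi-\pa_aG_{ab}\,\pa_b\psi\,\pa_c\psi
 +\tfrac12\pa_cG_{ab}\,\pa_a\psi\,\pa_b\psi.
$$
By the equation for $u^\lo$, $\pa G$ is linear in $J^\lo$ up to an error
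$O(E^2)$ in $M_2$. So each product $\pa G\,\pa\psi$ equals $\cQ\psi$, with
$\|\cQ\|\lesssim1$, up to $O(E^2\kappa)$ in $S'$. In the last term one of the
indices $a,b$ is spatial, because $G_{00}=0$. Corollary \ref{cubic} thus applies
to all the terms, and yields
\begin{equation}\label{div}
 \Bigl|\int_0^t\!\!\int W\,\pa_a\Theta_{ac}\Bigr|
 \lesssim\mu^3E\kappa^2+\mu^2E\kappa\|\sigma\pa\psi\|_{L^2},
\end{equation}
both for $c=1$ under \eqref{weight}, and for $c=0$, $W=1$, $\sigma=0$.

Take the second choice, with $\mu=1$ and no angular cutoff. Since $G$ is small,
$\Theta_{00}$ is comparable to $|\pa\psi|^2+\psi^2$. Together with \eqref{y},
this gives
\begin{equation}\label{energy}
 \|P_\lambda w_A\|_{L^\infty L^2}\lesssim e_\lambda
 :=\sum_{A'}\|P_\lambda w_{A'}(0)\|_{L^2_x}+E^{1/2}\kappa_\lambda.
\end{equation}

\medskip
{\it Step 3: the bilinear bound.} Let $z$ be a free wave of mass $m$ as in the
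definition of $S$, with $\mu\le c_1\lambda$. We build a weight from the energy
density of $z$. This is a form of the interaction Morawetz argument of \cite{PV}
and \cite{IT}.

Write $P_\lambda u_j-y_j$ as a sum of $O(\mu)$ functions $\psi$ as in Step 2,
each of which has frequencies in $|\xi_2|\le c_1\mu^{-1}|\xi_1|$ after a
rotation. Fix one of them. In the rotated coordinates, put
\begin{align*}
 \sigma(t,x_1)&=\int_{\R^2}\jb{x_1-y_1}^{-2}|z(t,y)|^2dy,\\
 W(t,x_1)&=\mu^{-2}\int_{\R^2}\arctan(x_1-y_1)
 \bigl(|\pa z|^2+m^2|z|^2\bigr)(t,y)\,dy.
\end{align*}
Local conservation of energy for $z$ gives
$$
 \pa_tW=2\mu^{-2}\operatorname{Re}\int\jb{x_1-y_1}^{-2}\,
 \overline{\pa_tz}\,\pa_1z\,dy,
$$
and consequently
\begin{equation}\label{pos}
 \pa_1W-|\pa_tW|\ge m^2\mu^{-2}\sigma.
\end{equation}
Each $\pa^\alpha z$ is the convolution of $z$ with a kernel $k$ such that
$\int\jb y^2|k|\,dy\lesssim\mu^{|\alpha|}$. Hence $|\pa W|\lesssim\sigma$ and
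$|\pa^2W|\lesssim\mu\sigma$, so \eqref{weight} holds. Also $z=k*z$ with
$\|\jb yk\|_{L^2_y}\lesssim\mu$, so that
\begin{equation}\label{zs}
 |z|^2\lesssim\mu^2\sigma.
\end{equation}

We integrate by parts in \eqref{div}, with $c=1$ and $t=T$. The boundary terms
are $O(e_\lambda^2)$. By \eqref{pos}, the remaining integrand satisfies
\begin{align*}
 -\pa_tW\,\Theta_{01}-\pa_1W\,\Theta_{11}\ge{}&
 \tfrac12m^2\mu^{-2}\sigma\bigl((\pa_t\psi)^2+(\pa_1\psi)^2\bigr)\\
 &-C\sigma\bigl((\pa_2\psi)^2+\psi^2\bigr)-C\sigma|G||\pa\psi|^2.
\end{align*}
By the frequency localization, $\pa_2\psi$ and $\psi$ are convolutions of
$\pa_1\psi$ with kernels satisfying
$\int\jb{y_1}|k|\,dy\le C(c_1/\mu+1/\lambda)\le2Cc_1/\mu$. Here $C$ is independent
of $c_1$. Therefore
$$
 \iint\sigma\bigl((\pa_2\psi)^2+\psi^2\bigr)
 \le Cc_1^2\mu^{-2}\iint\sigma(\pa_1\psi)^2,
$$
and we fix $c_1$ so small that this term is absorbed.

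Put $Y=\|\sigma^{1/2}\pa\psi\|_{L^2}$. We have
$\iint\sigma|G||\pa\psi|^2\lesssim\|G\pa\psi\|_{L^2}Y\lesssim E\kappa Y$. Thus
$$
 \mu^{-2}Y^2\lesssim e_\lambda^2+\mu^3E\kappa^2+\mu^2E\kappa Y,
$$
which implies $Y\lesssim\mu^4e_\lambda$. By \eqref{zs},
$\|z\pa\psi\|_{L^2}\lesssim\mu^5e_\lambda$. We sum over the $O(\mu)$ sectors and
use $\|\pa y_j\|_S\lesssim e_\lambda$ to obtain
$\mu^{-6}\|z\,\pa P_\lambda u_j\|_{L^2}\lesssim e_\lambda$. This holds for all
translates of $z$, and hence also with $P_\lambda w_A$ in place of
$\pa P_\lambda u_j$.

Combining this with \eqref{largemu} and \eqref{energy}, we arrive at
$$
 \|P_\lambda w_A\|_S\lesssim e_\lambda+\lambda^{-s-2}(\eps+E^2).
$$
In view of \eqref{kappa} and \eqref{low}, this proves \eqref{mainest}.
\end{proof}

We now complete the proof of Theorem \ref{main}. We use the classical local
theory (\cite{HKM}, \cite{Ho}). It provides a unique solution in
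$CH^{s+1}\cap C^1H^s$, which continues as long as $\|u[t]\|_s$ stays small.
Higher regularity persists, and on bounded time intervals small solutions depend
continuously on the data in the norm $\|\cdot\|_0$.

Suppose first that the data are in $H^\infty$. Then $E(T)$ is finite and
continuous in $T$, and $E(0+)\lesssim\eps$. This follows from Lemma \ref{UV}(iii)
and the bound
$\|z\psi\|_{L^2(I\times\R^2)}\lesssim\mu|I|^{1/2}\|\psi\|_{L^\infty L^2}$.
If $\eps_0$ is small, \eqref{mainest} gives $E(T)\lesssim\eps$ throughout the
lifespan. Hence the solution is global, and
\begin{equation}\label{final}
 \sum_\lambda\lambda^{2s}\sup_{t\ge0}\|P_\lambda w_A(t)\|_{L^2_x}^2\lesssim\eps^2.
\end{equation}
This implies \eqref{bound1}, while \eqref{low} implies \eqref{bound2}. Also, the
quadratic variation of $e^{-it\Lambda_A}P_\lambda w_A(t)$ on $[0,\infty)$ is
bounded, uniformly in the data.

For general data, we approximate by frequency truncation. All these bounds pass
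to the limit by lower semicontinuity, on any interval where the solution is
small. They keep it small, so it is global and satisfies them for all time.

A function of finite quadratic variation has a limit at infinity. Thus
$e^{-it\Lambda_A}P_\lambda w_A(t)$ converges in $L^2_x$ for each $\lambda$.
By \eqref{final} and dominated convergence, $e^{-it\Lambda_A}w_A(t)$ converges in
$H^s$. The limits for $A=(j,+)$ and $A=(j,-)$ are complex conjugates, so they
define a real free solution $u^+$ with the required property. \qed

\section{Necessity of the assumptions}

\begin{proof}[Proof of Theorem \ref{sharp}\,{\rm(a)}]
Suppose that \eqref{bound2} holds. Multiply fixed $H^\infty$ data by a parameter,
and expand the solution to second order in that parameter at a fixed time. After
polarization and complexification we obtain the following. If $u',u''$ are
complex $H^\infty$ free solutions, and $(\Box+m_j^2)y_j=\fq_j[u',u'']$ with zero
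data, then
\begin{equation}\label{second}
 \sup_{t\ge0}\|y[t]\|_0\lesssim\|u'[0]\|_s\|u''[0]\|_s.
\end{equation}
As the null condition fails, there are $A=(k,\pm)$, $B=(l,\pm)$, $A'=(j,\pm)$ and
$\xi_0,\eta_0$ such that
$$
 p_A(\xi_0)+p_B(\eta_0)=p_{A'}(\xi_0+\eta_0),\qquad
 \Psi_j^{kl}(p_A(\xi_0),p_B(\eta_0))\ne0.
$$
Since $\nabla\Lambda_A(\xi)=\xi/\Lambda_A(\xi)$, the first relation shows that
$\nabla\Lambda_A(\xi_0)$, $\nabla\Lambda_B(\eta_0)$ and
$\nabla\Lambda_{A'}(\xi_0+\eta_0)$ lie on a line. Let $R$ be the rectangle
centered at the origin with side $\delta$ along this line and side
$\delta^{1/2}$ across it. Then
$$
 \Lambda_A(\xi)+\Lambda_B(\eta)-\Lambda_{A'}(\xi+\eta)=O(\delta)
 \qquad(\xi\in\xi_0+R,\ \eta\in\eta_0+R).
$$
Take $u'=\mathbf e_ke^{it\Lambda_A}f'$ and $u''=\mathbf e_le^{it\Lambda_B}f''$,
with $\hat f'=1_{\xi_0+R}$ and $\hat f''=1_{\eta_0+R}$. At $t=c/\delta$, Duhamel's
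formula shows that the Fourier transform of $(\pa_t+i\Lambda_{A'})y_j$ has
modulus $\gtrsim t|R|$ on $\xi_0+\eta_0+R$. So \eqref{second} gives
$\delta^{-1}|R|^{3/2}\lesssim|R|$, that is, $\delta^{-1/4}\lesssim1$. This is
false for small $\delta$.
\end{proof}

In the next example, the principal part forces the polarization of a high
frequency wave to follow the oscillation of the background. As a result, an
oscillating first order coefficient acquires a positive mean.

\begin{proof}[Proof of Theorem \ref{sharp}\,{\rm(b)}]
Put $\varrho=(4u_2^2+(\pa_tu_2)^2)^{1/2}$ and
$n=e^{-1/\varrho}(\varrho,\,2\varrho+\pa_tu_2)\in\R^2$. This is a smooth function
of $(u_2,\pa_tu_2)$ which vanishes only at the origin, and does so to infinite
order. The system
$$
 (\Box+m_j^2)u_j=\sum_kn_jn_k\pa_1^2u_k
 +\delta_{j1}(\pa_tu_1\pa_1u_2-\pa_1u_1\pa_tu_2)
$$
satisfies \eqref{QL} and the null condition. Suppose that \eqref{bound1} holds
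for it, with constant $C_*$.

{\it The background.} Fix $K>0$, let $T$ be large, and put $a=K/T$. Let
$\hat\varphi_0$ be the multiple of the indicator function of
$\{|\xi_1|\le T^{-11/10},\ |\xi_2|\le T^{-3/5}\}$ for which $\varphi_0(0)=a$. Set
$\varphi=\operatorname{Re}e^{it\sqrt{4-\Delta}}\varphi_0$. The data of
$(0,\varphi)$ have size $\eps\sim KT^{-3/20}$, and all derivatives of $\varphi$
are $O(a)$. In the tube $\{0\le t\le T,\ |x-(t,0)|\le1\}$ we have, as
$T\to\infty$,
$$
 \varphi=a\cos2t+o(a),\qquad\pa_t\varphi=-2a\sin2t+o(a),\qquad\pa_1\varphi=o(a).
$$
Let $u$ be the solution with the data of $(0,\varphi)$, and let
$d(t)=\|(u-(0,\varphi))[t]\|_5$. As long as $d\le a$, the energy inequality and
the flatness of $n$ give $d(t)\lesssim\int_0^t(ad+a^{10})\,dt'$. Hence
$d\lesssim e^{CK}Ta^{10}=o(a)$ on $[0,T]$.

{\it The perturbation.} The linearization of the system at $u$ is
$$
 \bigl(\Box+\operatorname{diag}(1,4)\bigr)w
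 =nn^{\mathsf T}\pa_1^2w+b_0\pa_tw+b_1\pa_1w+bw.
$$
In the tube we have $n\ne0$ and
$b_0-b_1=\operatorname{diag}(-2a\sin2t,0)+o(a)$. Let $e=(n_2,-n_1)/|n|$, and take
$$
 w=\operatorname{Re}\bigl(e^{i\lambda(x_1-t)}(\alpha e+i\lambda^{-1}\beta n)\bigr)
$$
with real amplitudes $\alpha,\beta$. The terms of order $\lambda^2$ vanish because
$n\cdot e=0$. Those of order $\lambda$ vanish if
$$
 2(\pa_t+\pa_1)(\alpha e)=\alpha(b_0-b_1)e
 +\bigl(|n|^2\beta-2n\cdot\pa_1(\alpha e)\bigr)n.
$$
The component along $n$ determines $\beta$. The component along $e$ reads
$$
 (\pa_t+\pa_1)\alpha=a\bigl(p\,\zeta(p)+o(1)\bigr)\alpha,\qquad
 p=-\sin2t,\quad\zeta(p)=\frac{(2+p)^2}{1+(2+p)^2}.
$$
As $\zeta$ is strictly increasing on $[-1,1]$, the periodic function $p\zeta(p)$
has a mean $c_*>0$. Choose $\alpha(0)$ smooth, supported in the open unit disc,
and of norm one in $L^2_x$. Then $w$ is supported in the tube, and
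$\|\alpha(T)\|_{L^2_x}=e^{c_*K+o(1)}$.

{\it The contradiction.} Fix $T$ so large that $4\eps\le\eps_0$ and
$\|\alpha(T)\|_{L^2_x}\ge e^{c_*K}/2$. Now let $\lambda\to\infty$, and put
$\delta=\eps\lambda^{-s-1}$. The data of $u+\delta w$ have size at most $4\eps$
for large $\lambda$. So the solution $u^\lambda$ with these data satisfies
$\|u^\lambda[t]\|_s\le4C_*\eps$. On $[0,T]$, the function $u+\delta w$ solves the
system up to an error $O(\delta+\delta^2\lambda^3)=O(\delta)$ in $L^2_x$. Both
functions are bounded in $C^2$, uniformly in $\lambda$. The energy inequality for
their difference therefore gives
$\|(u^\lambda-u-\delta w)[T]\|_0=O(\delta)$.

Pair $\pa_tu^\lambda(T)$ with $\alpha(T)e(T)\sin\lambda(x_1-T)$. Since $u$ is
smooth, the result is
$\delta\lambda\bigl(\frac12\|\alpha(T)\|_{L^2_x}^2+o(1)\bigr)$. By the duality of
$H^s$ and $H^{-s}$, it is at most
$4C_*\eps\lambda^{-s}(\|\alpha(T)\|_{L^2_x}+o(1))$. As
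$\delta\lambda=\eps\lambda^{-s}$, we obtain $e^{c_*K}\le16C_*$. This is
impossible for large $K$.
\end{proof}

\end{document}
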